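\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\PW}{\mathbb P(\mathcal W)}
\newcommand{\I}{\mathbb I}
\newcommand{\eps}{\varepsilon}

\title{Zero Waiting and Large-System Insensitivity of Greedy Scheduling on Sparse Compatibility Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies greedy scheduling when each job type can use only a few of the servers. Tsitsiklis and Xu obtained vanishing delay on expander graphs with a centralized batching policy, and asked whether a greedy policy has a comparable guarantee. We show that it does, provided that an arriving job takes the compatible server that has been idle the longest. For exponential service times no expansion is needed. On \emph{any} graph where each type can spread its traffic over $k$ servers without loading a server above $\rho<1$, the waiting probability is at most $3e^{-(1-\rho)^2k/20}$, whatever rule selects the waiting jobs. On expanders of degree $d$ the guarantee is also insensitive. For every Coxian service time distribution and every load below one, greedy longest-queue-first scheduling has mean delay $e^{-\Omega(d)}$, uniformly over arrival rates as large as a constant times $d$. If the idle server is chosen at random instead, the delay can be polynomial in $1/d$. The proofs iterate a bound over the idle times of the servers, in loose analogy with the iterative state-space peeling of Liu, Gong and Ying.
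\end{abstract}

\section{Introduction}

A scheduling policy is \emph{greedy} if it never leaves a server idle while a job that the server can process is waiting. When any server can process any job, a large system run greedily below capacity has almost no waiting. Full flexibility, however, is expensive. A machine in a data center stores only some of the data, and an agent in a call center has only some of the skills. These constraints form a bipartite compatibility graph, whose degree $d$ is often far smaller than the number of servers $n$.

Tsitsiklis and Xu \cite{TX} showed that a sparse graph can keep the main benefits of full flexibility. On an expander with $d\gg\ln n$, their policy has mean delay $O(\ln n/d)$ for all arrival rate vectors with a fixed load below one and entries up to a constant times $d$. That policy is not greedy. It collects jobs into batches and computes an assignment of each batch to servers. In their concluding section they ask whether delay and stability guarantees can be proved for a simpler policy, such as letting a free server take a job from its longest compatible queue.

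The question is difficult for two reasons. Congestion on a sparse graph is local, so the numbers of servers in each state do not describe the system. Moreover, when $n$ is large relative to $d$, some neighborhood is congested at almost all times, so a union bound over neighborhoods is of no use. Non-exponential service times, which are the rule in applications, add memory to each server. This paper considers the following question:

\begin{center}
\emph{Does greedy scheduling eliminate waiting on a sparse graph,\\ and does the answer depend on exponential service times?}
\end{center}

\subsection{Main Contributions}

We answer the question of \cite{TX} on greedy policies affirmatively. The policies we analyze send an arriving job to its longest-idle compatible server. They have no parameters and use no knowledge of the arrival rates.

For exponential service times, Theorem~\ref{thm:graph} bounds the waiting probability on an arbitrary graph. The bound does not depend on $n$ or on the treatment of waiting jobs. It covers rings, tori and other graphs with no expansion, and it covers join-the-idle-queue and join-the-shortest-queue dispatching as well.

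For the expanders of \cite{TX}, Theorem~\ref{thm:exp} proves stability and exponentially small mean delay of longest-queue-first scheduling for every Coxian distribution. Theorem~\ref{thm:lower} shows that this order is optimal, and that the longest-idle rule cannot be replaced by a uniformly random choice.

The proofs are loosely analogous to the scheme of iterative state-space peeling (ISSP) of Liu, Gong and Ying \cite{LGY}. In that scheme a weak steady-state bound is improved many times, and two bounds that feed each other are closed by a contraction. We peel in the idle time of the servers, and we measure each layer by the traffic it affects.

Two limitations should be stated. For non-exponential service times we treat expanders rather than all graphs. Also, the constants depend on the Coxian distribution, so we make no claim for an arbitrary distribution.

\subsection{Related Work}

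The closest work is \cite{TX}. To our knowledge, its bound is the best published one that holds uniformly over its set of arrival rates. That paper also obtains exponentially small delay for a union of complete graphs, but such an architecture is unstable for some rate vectors with bounded entries. Our bounds for the greedy policy decay exponentially over the whole set and do not need $d\gg\ln n$.

Zero waiting for load balancing on graphs was proved in \cite{MBL,WZS} for exponential service times and well-connected graphs, in which every large set of servers is adjacent to almost all traffic. The bounds in \cite{WZS} are polynomial in the connectivity parameter and assume finite buffers. They allow unequal server speeds, which we do not. Rings of degree $o(n)$ are not well connected. Mean-field limits under compatibility constraints are established in \cite{RM} for policies that sample a fixed number of servers, where waiting does not vanish. On the complete graph, non-exponential service times are treated in \cite{FS} for loads below $1/2$, and in \cite{LGY} for Coxian distributions and finite buffers.

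The longest-idle rule is classical. Adan and Weiss \cite{AW12} found that it has an insensitive product-form distribution in a loss system; see also \cite{HR}. Lemma~\ref{lem:pf} below is their result. With waiting, a product form is known for exponential service times and first-come-first-served selection \cite{AW14,GR}. It does not apply to longest-queue-first selection or to Coxian service times.

We use the loss system only as a reference measure. Deducing approximate local equilibrium from small entropy production is an idea from hydrodynamic limits \cite{GPV}, and our use of the reversed chain follows the tradition of \cite{Kelly}. The Lyapunov function in Lemma~\ref{lem:lqf} is the quadratic function of \cite{TE} with a correction for the phases.

\section{Model and State Representation}

There are $n$ servers and a finite set of job types, joined by a bipartite graph. Write $N(\cdot)$ for the neighborhood of a vertex or of a set of vertices. Type-$i$ jobs arrive as a Poisson process of rate $\lambda_i$ and can be served only by servers in $N(i)$. Let $\lambda(S)=\sum_{i\in S}\lambda_i$, and let $\Lambda>0$ be the total arrival rate. Types of rate zero, and servers adjacent to no other types, play no role. We omit them from all sets and lists, but $n$ remains the original number of servers.

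Service is non-preemptive. The arrival processes and the service times are mutually independent, and service times have a Coxian distribution $G$ with $M$ phases and mean one. A job starts in phase $1$ and leaves phase $m$ at rate $\mu_m$. It then enters phase $m+1$ with probability $p_m$ and otherwise departs. Here $0<p_m\le1$ for $m<M$, and $p_M=0$. The case $M=1$ is the exponential distribution.

The \emph{server state} is $z=(x,m)$. The list $x=(x_1,\dots,x_\ell)$ contains the idle servers, longest idle first, and $m_j$ is the phase of busy server $j$. The system starts empty, with the servers listed in a fixed order. Let
\[
S(x)=\{i: N(i)\cap x=\emptyset\}.
\]
An arriving job is \emph{delayed} if its type lies in $S(x)$. The waiting probability is the long-run fraction of delayed jobs,
\begin{equation}\label{eq:pw}
\PW=\limsup_{T\to\infty}\frac1{\Lambda T}\int_0^T\E\big[\lambda(S(x(t)))\big]\,dt .
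\end{equation}
This definition does not presuppose stability. For a stable system, $\E[W]$ denotes the steady-state mean time from arrival to the start of service.

\section{Main Results}

We first collect the constants that depend on the service time distribution:
\[
P_m=\prod_{l=1}^m p_l,\qquad v_m=\frac{P_{m-1}}{\mu_m},\qquad h_m=(1-p_m)\mu_m,\qquad \bar\mu=\max_m\mu_m,
\]
\[
K_0=\frac{6M^2}{P_{M-1}},\qquad K=K_0+3M+2 .
\]
Here $P_0=1$, $v_m$ is the mean time spent in phase $m$, and $h_m$ is the completion rate in phase $m$. We have $\bar\mu\ge1$ and
\begin{equation}\label{eq:cox}
\sum_m v_m=1,\qquad \sum_{m>l}v_mh_m=P_l\quad(0\le l<M).
\end{equation}

A policy is a \textbf{longest-idle policy} if it has the following properties.
\begin{enumerate}
\item A job that is not delayed starts at once on the first compatible server in $x$.
\item A delayed job can start only at a service completion, on the server that has just finished.
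\item Decisions depend only on the past and on independent randomization. In particular, the service time of a waiting job is unknown.
\end{enumerate}
Table~\ref{tab} gives examples. Under LQF, ties between queues are broken in a fixed order or uniformly at random.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|}
\hline
Policy & Treatment of a delayed job\\ \hline
Greedy longest-queue-first (LQF) & waits in the queue of its type; a finishing server\\
 & takes a job from its longest compatible queue\\ \hline
Greedy first-come-first-served & waits; a finishing server takes its oldest compatible job\\ \hline
Join-the-idle-queue & joins the buffer of a random compatible server\\ \hline
Join-the-shortest-queue & joins the shortest compatible buffer\\ \hline
Loss system & is discarded\\ \hline
\end{tabular}
\caption{Examples of longest-idle policies. All of them choose among idle servers by idle time.}\label{tab}
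\end{table}

A \emph{$(\rho,k)$-flow} for a set $S$ of types is a family $(y_{ij}: i\in S,\ j\in N(i))$ such that
\[
0\le y_{ij}\le\frac1k,\qquad \sum_j y_{ij}=1\ \text{ for } i\in S,\qquad \sum_{i\in S}\lambda_iy_{ij}\le\rho\ \text{ for every server } j .
\]
We put $y_{ij}=0$ for $j\notin N(i)$. Flows appear only in the analysis.

\begin{theorem}[Arbitrary graphs]\label{thm:graph}
Let service times be exponential, and suppose that the set of all types has a $(\rho,k)$-flow with $\rho<1$. Under every longest-idle policy,
\[
\PW\le 3\exp\left(-\frac{(1-\rho)^2k}{20}\right).
\]
\end{theorem}

\begin{remark}
On any $d$-regular graph with $\lambda_i\le\rho$ we can take $y_{ij}=1/d$. Waiting therefore vanishes whenever $(1-\rho)^2d\to\infty$, for example when $\rho=1-d^{-\alpha}$ with $\alpha<1/2$. This range cannot be enlarged. A union of complete graphs with $\lambda_i=\rho$ is a collection of $M/M/d$ queues, whose waiting probability does not vanish when $(1-\rho)^2d$ stays bounded.
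\end{remark}

Let $0<\eps<1$ and $0<\zeta\le1$. A graph with $n$ types and $n$ servers is an \emph{$(\eps,\zeta,d)$-expander} if every type has degree at most $d\le n$, and there are a number $\beta\ge\max\{1,\zeta d\}$ and an integer $r\le n$ such that
\begin{equation}\label{eq:expander}
|N(S)|\ge\beta|S|\ \text{ whenever } |S|\le r,\qquad \beta r\ge(1-\eps/8)n .
\end{equation}

\begin{theorem}[Insensitivity on expanders]\label{thm:exp}
Fix $\eps$, $\zeta$ and a Coxian distribution $G$. Let $\theta=1-\eps/2$ if $M=1$, and $\theta=\eps/(128K)$ otherwise. There are $C,c>0$, depending only on $\eps,\zeta$ and $G$, such that the following holds on every $(\eps,\zeta,d)$-expander, for all arrival rates with
\[
\Lambda\le(1-\eps)n,\qquad \max_i\lambda_i\le\theta\beta .
\]
\begin{enumerate}
\item[(i)] Every longest-idle policy satisfies $\PW\le Ce^{-cd}$.
\item[(ii)] Under greedy LQF the system is positive recurrent, and $\E[W]\le Ce^{-cd}$.
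\end{enumerate}
\end{theorem}

\begin{remark}
This includes the setting of \cite[Theorem 3.4]{TX}. There $M=1$, the load is $1-\eps$, and
\[
\hat\rho=\frac1{1+\eps/8},\qquad \beta=\frac d2\cdot\frac{\ln(1/\hat\rho)}{1+\ln(1/\hat\rho)},\qquad \lambda_i\le\frac{\eps\beta}2 .
\]
Their graph has maximum degree $d$ and expands all sets of size at most $\sqrt{\hat\rho}\,n/\beta$ by the factor $\beta$. Such graphs exist for all large $n$ when $d=d_n\to\infty$ \cite[Section 3.1]{TX}. Since $\eps d/21\le\beta\le\eps n/16$ and $\sqrt{\hat\rho}\ge1-\eps/16$, condition \eqref{eq:expander} holds with $\zeta=\eps/21$ and $r=\lfloor\sqrt{\hat\rho}\,n/\beta\rfloor$ once $\beta\ge1$. Stability requires $\lambda_i\le d$, so for every $G$ the admissible size of $\lambda_i$ is optimal up to a constant.
\end{remark}

\begin{theorem}[Lower bounds]\label{thm:lower}
Let $0<u\le d$, and consider any stable policy.
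\begin{enumerate}
\item[(i)] If one type of degree at most $d$ has rate $u$ and the others have rate zero, then $\E[W]\ge (u/(ed))^d/(d+1)$.
\item[(ii)] Let the graph be $d$-regular and $M=1$. There are rates with $\max_i\lambda_i=u$ and $\Lambda\le ud^2$ such that $\E[W]\ge e^{-d/u}d^{-3}$ whenever the policy is greedy and chooses a compatible idle server uniformly at random.
\end{enumerate}
\end{theorem}

When $u$ is proportional to $d$, part (i) matches the order of Theorem~\ref{thm:exp}. The rates in part (ii) are admissible once $n\ge ud^2/(1-\eps)$.

Section~\ref{sec:dyn} reduces every longest-idle policy to a finite Markov chain, and Section~\ref{sec:issp} develops the peeling argument for that chain. Sections~\ref{sec:p1}--\ref{sec:p3} prove the three theorems. Lemmas stated without proof are proved in the appendices.

\section{System Dynamics}\label{sec:dyn}

The server state changes through four kinds of events.
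\begin{itemize}
\item \emph{Assignment.} A type-$i$ job arrives with $i\notin S(x)$. The first member of $N(i)$ leaves the list and enters phase $1$.
\item \emph{Advance.} A server moves from phase $m$ to phase $m+1$, at rate $p_m\mu_m$.
\item \emph{Release.} A server completes a job and joins the end of the list.
\item \emph{Restart.} A server completes a job and starts a delayed job in phase $1$.
\end{itemize}
Only the choice between release and restart depends on anything other than $z$. We average this dependence out.

Choose times $T_1,T_2,\ldots\to\infty$ along which the upper limit in \eqref{eq:pw} is attained. Since there are finitely many server states, we may assume that two more limits exist along this sequence. These are the expected fraction of time $\nu(z)$ spent in $z$, and the expected number $F_j(z)$ per unit time of restarts of server $j$ from state $z$. Completions of $j$ occur at rate $h_{m_j}$, so
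\[
F_j(z)=\nu(z)h_{m_j}b_j(z)\quad\text{for some } b_j(z)\in[0,1].
\]

The \emph{averaged chain} has the assignments and advances above, releases at rate $h_{m_j}(1-b_j(z))$, and restarts at rate $h_{m_j}b_j(z)$. In the original system, the numbers of entries to and exits from a state differ by at most one. Dividing by $T_l$ and taking limits gives the balance equations of the averaged chain, so $\nu$ is stationary for it. Each restart uses up one delayed job. Hence
\begin{equation}\label{eq:budget}
\sigma:=\sum_{z,j}F_j(z)\ \le\ \Lambda\PW=\sum_z\nu(z)\lambda(S(x)).
\end{equation}

When $b\equiv0$, the averaged chain is the loss system. Let $\mathcal E$ be the set of its transitions and $\gamma(e)$ the rate of $e\in\mathcal E$. Define
\[
\pi(z)=\prod_{l=1}^{\ell}\frac1{\lambda(N(\{x_1,\dots,x_l\}))}\prod_{j\text{ busy}}v_{m_j}.
\]

\begin{lemma}[Adan and Weiss \cite{AW12}]\label{lem:pf}
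The measure $\pi$ is invariant for the loss system. If server $j$ is in phase $1$ in state $z'$, then $\sum\pi(z)\gamma(e)=\mu_1\pi(z')$, where the sum is over the assignments $e=(z,z')$ to $j$.
\end{lemma}

Put $f=\nu/\pi$. For $e=(z,z')\in\mathcal E$, let $F(e)$ be $\nu(z)$ times the rate of $e$ in the averaged chain, and let $\tilde F(e)=\pi(z)\gamma(e)f(z')$. Define the entropy production
\[
D=\sum_{e\in\mathcal E}\left(F(e)\ln\frac{F(e)}{\tilde F(e)}-F(e)+\tilde F(e)\right),
\]
where a term with $F(e)=0$ equals $\tilde F(e)$. All terms are nonnegative. They are finite because the chain cannot leave the support of $\nu$. The next bound contains no term proportional to $n$, which is the reason that our results are uniform in the size of the system.

\begin{lemma}\label{lem:D}
We have $D\le6M\sigma$. If $M=1$, then $D\le\sigma$.
\end{lemma}

From now on the averaged chain runs in stationarity on the whole time axis. It is driven by the Poisson arrival processes and by independent marked Poisson clocks at the servers. Small entropy production has two consequences. Assignments rarely come in bursts, and busy servers rarely gather in phases with a low completion rate.

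\begin{lemma}\label{lem:burst}
Fix $\tau>0$. On an extended probability space, the number of assignments to server $j$ in $(-\tau,0]$ is a sum $R_j+R_j'$ of two nonnegative integers such that
\[
\E\sum_jR_j'\le\tau D,\qquad \E\,2^{\sum_j\alpha_jR_j}\le\exp\Big(2\mu_1\tau\sum_j\alpha_j\Big)
\]
for all constants $\alpha_j\in[0,1]$.
\end{lemma}

\begin{lemma}\label{lem:phase}
If the weights $w_j(x)\in[0,\rho]$ depend only on the list $x$, then
\[
\E_\nu\sum_{j\text{ busy}}w_j(x)h_{m_j}\ \ge\ \frac12\,\E_\nu\sum_{j\text{ busy}}w_j(x)-K_0\rho\sigma .
\]
\end{lemma}

\section{Peeling in the Idle Time}\label{sec:issp}

For $a\ge0$, let $O_a$ be the set of servers of the averaged chain that are idle throughout $[-a,0]$. Define
\[
S_a=\{i:N(i)\cap O_a=\emptyset\},\qquad q(a)=\E[\lambda(S_a)] .
\]
Thus $S_a$ contains the types with no server that has been idle for time $a$. These sets increase with $a$, and \eqref{eq:budget} gives
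\begin{equation}\label{eq:order}
\sigma\le q(0)=\Lambda\PW\le q(a)\le\Lambda .
\end{equation}

\subsection{The idea}

This subsection is only motivation. Consider the setting of Theorem~\ref{thm:graph}. Carrying the traffic of $S_a$ takes at least $\lambda(S_a)/\rho$ servers. For small $a$ most of these servers are busy, so they finish jobs at a mean rate of about $q(a)/\rho$. A server that has just finished can be taken within time $a$ only by a job that found no server idle for longer, and such jobs arrive at rate $q(a)$. A fraction of about $1-\rho$ of these servers therefore stay idle for time $a$. Each of them removes \emph{all} of its types from $S_a$, which gains a factor $k$. This suggests
\[
q(a)\lesssim\frac{q(a+\delta)}{1+(1-\rho)k\delta}.
\]
We start from the trivial bound $q(\tau)\le\Lambda$ and peel off layers of width $\delta$ until $a=0$. With $\tau$ of order $1-\rho$, the exponent is of order $(1-\rho)^2k$.

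\subsection{The peeling step}

For Theorem~\ref{thm:exp} we need a truncated version. Fix $\tau>0$ and $\Theta\in(0,\infty]$, and call $S$ \emph{small} if $\lambda(S)\le\Theta$. Suppose that every small set $S$ has a $(\rho,k)$-flow $y^S$. Define
\[
g(a)=\E\min\{\lambda(S_a),\Theta\},\qquad
w_j(a)=\I_{\{S_a\text{ small}\}}\sum_{i\in S_a}\lambda_iy^{S_a}_{ij}\in[0,\rho].
\]
Let $\mathcal B_a$ be the set of servers that are busy at time $-a$.

\begin{lemma}\label{lem:peel}
The set $S_a$ is a function of the list $x(-a)$ and the arrivals in $(-a,0]$. For $0\le a\le a'\le\tau$,
\begin{equation}\label{eq:peel}
g(a')-g(a)\ge k\int_a^{a'}\bigg(\E\sum_{j\in\mathcal B_s}w_j(s)h_{m_j(-s)}-\rho\,q(s)\bigg)ds .
\end{equation}
For $0\le s\le\tau$, with $R_j,R'_j$ as in Lemma~\ref{lem:burst},
\begin{equation}\label{eq:busy}
\sum_{j\in\mathcal B_s}w_j(s)\ge\I_{\{S_s\text{ small}\}}\sum_{i\in S_s}\lambda_i\Big(1-\sum_jy^{S_s}_{ij}R_j\Big)^+-\rho\sum_jR'_j .
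\end{equation}
\end{lemma}

\begin{proof}
Servers released after time $-a$ stand behind the remaining members of $x(-a)$. Each arrival therefore removes the first compatible remaining member of $x(-a)$, if there is one, regardless of later releases. This determines $O_a$ and proves the first claim.

Say that a release of server $j$ at time $-s$ \emph{survives} if $j$ stays idle until time $0$. As $s$ decreases, $S_s$ changes only at surviving releases. At such a release it changes from $S_{s+}$ to $S_{s+}\setminus N(j)$. If $S_{s+}$ is small, then $\min\{\lambda(S_s),\Theta\}$ drops by
\[
\lambda(S_{s+}\cap N(j))\ge k\,w_j(s+).
\]
Otherwise $w_j(s+)=0$. Let $L$ be the number of releases in $(-a',-a]$ that do not survive. Since $w_j\le\rho$,
\begin{equation}\label{eq:rel}
g(a')-g(a)\ge k\,\E\sum_{\substack{\text{releases }(j,-s)\\ a\le s<a'}}w_j(s+)-k\rho\,\E L .
\end{equation}

To compute the sum, use the filtration that contains the state at time $-\tau$ and all arrivals from the outset, and reveals the server clocks as time passes. The clocks remain Poisson in this filtration. By the first claim, $w_j(s+)$ is predictable as a function of the time $-s$. The compensation formula shows that the expected sum equals
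\[
\int_a^{a'}\E\sum_{j\in\mathcal B_s}w_j(s)h_{m_j(-s)}\big(1-b_j(z(-s))\big)\,ds
\ \ge\ \int_a^{a'}\Big(\E\sum_{j\in\mathcal B_s}w_j(s)h_{m_j(-s)}-\rho\sigma\Big)ds .
\]

Next consider $L$. An arrival ends an idle period shorter than $s$ exactly when its type has an idle server, but none that has been idle for time $s$. Poisson arrivals see time averages, so such periods end at rate $q(s)-q(0)$. By stationarity they begin at the same rate. A release at time $-s$ fails to survive when it begins such a period, so Campbell's formula gives
\[
\E L=\int_a^{a'}(q(s)-q(0))\,ds .
\]
Substituting both expressions in \eqref{eq:rel} and using $\sigma\le q(0)$ proves \eqref{eq:peel}.

Finally, a server $j\in N(S_s)$ does not belong to $O_s$. If it is idle at time $-s$, it must receive an assignment in $(-s,0]$. Hence $\I_{\{j\in\mathcal B_s\}}\ge(1-R_j)^+-R'_j$ for these servers. Multiplying by $\lambda_iy_{ij}^{S_s}$, summing, and using the convexity of the positive part gives \eqref{eq:busy}.
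\end{proof}

\subsection{Iterating the step}

\begin{lemma}\label{lem:iter}
Let $\kappa>0$ and $\eta\ge0$. If $g(a')-g(a)\ge\kappa\int_a^{a'}(g(s)-\eta)\,ds$ for all $0\le a\le a'\le\tau$, then $g(0)\le\eta+\Lambda e^{-\kappa\tau}$.
\end{lemma}

\begin{proof}
Since $g$ is nondecreasing, $g(a+\delta)-\eta\ge(1+\kappa\delta)(g(a)-\eta)$. Applying this $l$ times with $\delta=\tau/l$ gives $g(0)-\eta\le(1+\kappa\tau/l)^{-l}\Lambda$. Let $l\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:graph}}\label{sec:p1}

Let $\eps=1-\rho$, $\tau=\eps/10$ and $\Theta=\infty$, so that $g=q$. Let $y^S$ be the restriction of the given flow $y$ to $S$. Here $\mu_1=h_1=1$.

Lemma~\ref{lem:burst} with $\alpha_j=ky_{ij}$ and Markov's inequality give, for each type $i$,
\[
\PP\Big(\sum_jy_{ij}R_j>4\tau\Big)\le e^{-(4\ln2-2)\tau k}\le e^{-\eps k/13}.
\]
By Lemma~\ref{lem:D} and \eqref{eq:order}, $\E\sum_jR_j'\le\tau q(s)$ for every $s$. Taking expectations in \eqref{eq:busy} yields
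\[
\E\sum_{j\in\mathcal B_s}w_j(s)\ge(1-5\tau)q(s)-\Lambda e^{-\eps k/13}.
\]
The integrand in \eqref{eq:peel} is therefore at least $\frac\eps2q(s)-\Lambda e^{-\eps k/13}$. Lemma~\ref{lem:iter} with $\kappa=\eps k/2$ gives
\[
\PW\le e^{-\eps^2k/20}+\frac2\eps e^{-\eps k/13}.
\]
If $\eps^2k\ge13$, then $1/\eps\le e^{1/\eps-1}\le e^{(\eps k-\eps^2k)/13}$, so the second term is at most $2e^{-\eps^2k/13}$. If $\eps^2k<13$, the bound in the theorem exceeds one. \qed

\section{Proof of Theorem \ref{thm:exp}}\label{sec:p2}

For $M\ge2$, Lemma~\ref{lem:phase} introduces an error $K_0\rho\sigma$, which peeling can absorb only when $\rho$ is small. Expansion supplies flows of small load for all small sets. If a set that is not small has no idle server, then almost all servers are busy, and we bound the probability of this separately. Each of the two bounds involves the other, and together they form a contraction.

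\subsection{Flows on an expander}

\begin{lemma}\label{lem:flow}
Suppose that \eqref{eq:expander} holds and $\max_i\lambda_i\le\theta\beta$. Then every set $S$ of types has a $(\rho,\beta)$-flow with $\rho=\max\{\theta,\lambda(S)/(\beta r)\}$.
\end{lemma}

Since $(1-\eps)/(1-\eps/8)\le1-\eps/2$ and $\theta\le1-\eps/2$, the set of all types has a $(1-\eps/2,\beta)$-flow. For $M=1$, Theorem~\ref{thm:graph} now gives $\PW\le3e^{-\eps^2\beta/80}$, which proves part (i).

For $M\ge2$, set
\[
\Theta=\theta\beta r,\qquad \tau=\frac{\min\{\eps,\zeta\}}{8\bar\mu},\qquad \psi=\PP(S_\tau\text{ is not small}).
\]
Then $\theta n/2\le\Theta\le\theta n$, and every small set has a $(\theta,\beta)$-flow. A set that is not small has more than $r$ types, so
\begin{equation}\label{eq:large}
\lambda(S)>\Theta\quad\Longrightarrow\quad|N(S)|\ge(1-\eps/8)n .
\end{equation}

\subsection{A bound on $g(0)$ given $\psi$}

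\begin{lemma}\label{lem:local}
We have $g(0)\le\frac{\eps}{16}n\psi+9\Lambda e^{-\beta\tau/8}$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:peel} with $\rho=\theta$ and $k=\beta$. For $s\le\tau$,
\begin{equation}\label{eq:trunc}
\sigma\le q(s)\le g(s)+n\psi,\qquad \E\big[\lambda(S_s)\I_{\{S_s\text{ small}\}}\big]\ge g(s)-\theta n\psi .
\end{equation}
Since $2\mu_1\tau d\le\beta/4$, Lemma~\ref{lem:burst} gives, for each type $i$,
\[
\PP\Big(\sum_{j\in N(i)}R_j>\beta/2\Big)\le e^{\beta/4}2^{-\beta/2}\le e^{-\beta/11}.
\]
Outside this event, $\sum_jy^S_{ij}R_j\le1/2$ for every small set $S$ containing $i$. By \eqref{eq:busy} and $\tau D\le6M\sigma$,
\[
\E\sum_{j\in\mathcal B_s}w_j(s)\ge\tfrac12\big(g(s)-\theta n\psi\big)-\Lambda e^{-\beta/11}-6M\theta\sigma .
\]

The arrivals after time $-s$ are independent of $z(-s)$. Given these arrivals, $w_j(s)$ depends only on the list $x(-s)$. Lemma~\ref{lem:phase} therefore applies conditionally on them. Together with \eqref{eq:trunc}, it shows that the integrand in \eqref{eq:peel} is at least
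\[
\tfrac14g(s)-K\theta\big(g(s)+n\psi\big)-\Lambda e^{-\beta/11}
\ \ge\ \tfrac18\Big(g(s)-\tfrac{\eps}{16}n\psi-8\Lambda e^{-\beta/11}\Big),
\]
where we used $K\theta=\eps/128$. Apply Lemma~\ref{lem:iter} with $\kappa=\beta/8$, and note that $\tau/8\le1/11$.
\end{proof}

\subsection{A bound on $\psi$ given $g(0)$}

\begin{lemma}\label{lem:global}
If $\eps n\ge8$, then $n\psi\le\frac8\eps g(0)+\frac{19}\eps ne^{-\eps^2n/256}$.
\end{lemma}

The proof, in Appendix~\ref{app:global}, compares the number of service starts with the number of arrivals. In a nearly full system, starts have recently outpaced arrivals. This requires a stock of delayed jobs, and the proof shows that the stock can be charged to the jobs delayed while the system was not nearly full. Those jobs arrive at rate at most $g(0)$.

\subsection{From the waiting probability to the mean delay}

Let $\bar v_m$ be the mean remaining service time in phase $m$, and let $\bar v=\max_m\bar v_m$.

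\begin{lemma}\label{lem:lqf}
Suppose that the set of all types has a $(\rho,k)$-flow with $\rho<1$, every type has degree at most $d$, and $|N(S)|\ge|S|/2$ for all $S$. Then greedy LQF is positive recurrent, and
\[
\E[W]\le\frac{2(1+d\bar v)}{1-\rho}\,\PW .
\]
\end{lemma}

\subsection{Proving Theorem \ref{thm:exp}}

It remains to prove part (i) for $M\ge2$, and part (ii). If $\eps n<8$, then $d<8/\eps$, and part (i) holds for a large enough $C$. If $\Lambda\le\Theta$, then $\psi=0$ and $g=q$, so Lemma~\ref{lem:local} gives $\PW\le9e^{-\beta\tau/8}$.

In the remaining case $n\le2\Lambda/\theta$. Substituting Lemma~\ref{lem:global} in Lemma~\ref{lem:local} gives the contraction
\[
g(0)\le\tfrac12g(0)+9\Lambda e^{-\beta\tau/8}+\tfrac{19}{16}ne^{-\eps^2n/256}.
\]
Thus $g(0)\le18\Lambda e^{-\beta\tau/8}+3ne^{-\eps^2n/256}$. Using $\Lambda\PW\le g(0)+n\psi$ and Lemma~\ref{lem:global} once more,
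\[
\PW\le\frac{162}\eps e^{-\beta\tau/8}+\frac{92}{\eps\theta}e^{-\eps^2n/256}.
\]
Since $\beta\ge\zeta d$ and $n\ge d$, part (i) follows.

On an expander, $|N(S)|\ge\min\{|S|,7n/8\}\ge|S|/2$. Lemma~\ref{lem:lqf} applies with $\rho=1-\eps/2$ and gives $\E[W]\le4(1+d\bar v)\PW/\eps$. Adjusting $C$ and $c$ proves part (ii). \qed

\section{Proof of Theorem \ref{thm:lower}}\label{sec:p3}

For part (i), every job stays at least for its own service time. The steady-state number of jobs therefore dominates that of an infinite-server queue, which is Poisson with mean $u$. At most $d$ jobs are in service. By Little's law,
\[
\E[W]\ge\frac1u\cdot\frac{e^{-u}u^{d+1}}{(d+1)!}\ge\frac1{d+1}\Big(\frac u{ed}\Big)^d .
\]

For part (ii), fix a type $i_0$. Give rate $u$ to the at most $d^2$ types in $N(N(i_0))$, and rate zero to the others. An idle server in $N(i_0)$ has $d$ types of rate $u$, and each of their jobs chooses it with probability at least $1/d$. It is thus taken at rate at least $u$. A busy server becomes idle at rate at most one.

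Let $\xi_l$ be the steady-state probability that exactly $l$ servers in $N(i_0)$ are idle. Level crossing gives $u(l+1)\xi_{l+1}\le(d-l)\xi_l$. Hence $\xi_l\le\binom dlu^{-l}\xi_0$, and
\[
\xi_0\ge(1+1/u)^{-d}\ge e^{-d/u}.
\]
Type $i_0$ carries at least a fraction $d^{-2}$ of the traffic. A delayed job of this type waits at least until the next completion in $N(i_0)$, which takes mean time $1/d$. \qed

\section{Conclusions and Discussions}

We have shown that batching and central coordination are not needed for small delay on sparse compatibility graphs. Greedy LQF with the longest-idle rule attains the optimal exponential order on expanders, for every Coxian distribution and every load below one. For exponential service times, the waiting probability is small on any graph with a well-spread flow. The choice of the idle server is essential, while our bounds on the waiting probability hold for every choice of the waiting job.

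Several questions remain. We do not know whether Theorem~\ref{thm:graph} extends to Coxian service times at all loads without expansion, or whether the constants in Theorem~\ref{thm:exp} can be made independent of the number of phases. We have not tried to optimize the numerical constants.

\begin{thebibliography}{99}
\bibitem{AW12} I. Adan and G. Weiss. A loss system with skill-based servers under assign to longest idle server policy. \emph{Probab. Engrg. Inform. Sci.}, 26(3):307--321, 2012.
\bibitem{AW14} I. Adan and G. Weiss. A skill based parallel service system under FCFS-ALIS: steady state, overloads, and abandonments. \emph{Stochastic Systems}, 4(1):250--299, 2014.
\bibitem{FS} S. Foss and A. L. Stolyar. Large-scale join-idle-queue system with general service times. \emph{J. Appl. Probab.}, 54(4), 2017.
\bibitem{GR} K. Gardner and R. Righter. Product forms for FCFS queueing models with arbitrary server-job compatibilities: an overview. arXiv:2006.05979, 2020.
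\bibitem{GPV} M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan. Nonlinear diffusion limit for a system with nearest neighbor interactions. \emph{Comm. Math. Phys.}, 118, 1988.
\bibitem{HR} B. Haji and S. M. Ross. A queueing loss model with heterogeneous skill based servers under idle time ordering policies. \emph{J. Appl. Probab.}, 52(1), 2015.
\bibitem{Kelly} F. P. Kelly. \emph{Reversibility and Stochastic Networks}. Wiley, 1979.
\bibitem{LGY} X. Liu, K. Gong and L. Ying. Large-system insensitivity of zero-waiting load balancing algorithms. arXiv:2202.07971, 2022.
\bibitem{MBL} D. Mukherjee, S. C. Borst and J. S. H. van Leeuwaarden. Asymptotically optimal load balancing topologies. \emph{Proc. ACM Meas. Anal. Comput. Syst.}, 2(1), 2018.
\bibitem{RM} D. Rutten and D. Mukherjee. Load balancing under strict compatibility constraints. arXiv:2008.07562, 2020.
\bibitem{TE} L. Tassiulas and A. Ephremides. Stability properties of constrained queueing systems and scheduling policies for maximum throughput in multihop radio networks. \emph{IEEE Trans. Automat. Control}, 37(12), 1992.
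\bibitem{TX} J. N. Tsitsiklis and K. Xu. Flexible queueing architectures. \emph{Operations Research}, 65(5), 2017. arXiv:1505.07648.
\bibitem{WZS} W. Weng, X. Zhou and R. Srikant. Optimal load balancing in bipartite graphs. arXiv:2008.08830, 2020.
\end{thebibliography}

\appendix

\section{Proof of the Lemmas on the Averaged Chain}

\subsection{Proof of Lemma \ref{lem:pf}}

Let $z'$ have the list $x=(x_1,\dots,x_\ell)$, with server $j$ in phase $1$. For $0\le l\le\ell$, put
\[
A_l=\lambda(N(\{x_1,\dots,x_l\})),\qquad B_l=\lambda(N(\{x_1,\dots,x_l,j\})).
\]
A state $z$ that leads to $z'$ by an assignment to $j$ has $j$ inserted after some position $l$ of $x$. The rate of this assignment is $B_l-A_l$, and
\[
\frac{\pi(z)}{\pi(z')}=\frac1{v_1B_l}\prod_{t>l}\frac{A_t}{B_t}.
\]
Since $A_0=0$ and $v_1=1/\mu_1$, the total flux divided by $\pi(z')$ telescopes:
\[
\mu_1\sum_{l=0}^{\ell}\Big(1-\frac{A_l}{B_l}\Big)\prod_{t>l}\frac{A_t}{B_t}=\mu_1 .
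\]

Now let $z'$ be any state. For a server in phase $m\ge2$, the flux into $z'$ by an advance is $\pi(z')v_{m-1}p_{m-1}\mu_{m-1}/v_m=\mu_m\pi(z')$. If $\ell\ge1$, the flux into $z'$ by a release of $x_\ell$ is $\pi(z')A_\ell\sum_mv_mh_m=\pi(z')A_\ell$. The total inflow is $\pi(z')(A_\ell+\sum_{j\text{ busy}}\mu_{m_j})$, which equals the outflow. \qed

\subsection{Proof of Lemma \ref{lem:D}}

We use two elementary inequalities:
\begin{equation}\label{eq:elem}
a\ln\frac ab-a+b\ge(\sqrt a-\sqrt b)^2,\qquad a\ln\frac ab-a+b\ge(a-2b)^+ .
\end{equation}
The first follows from $\ln t\le t-1$ with $t=\sqrt{b/a}$. The second follows from $t\ln t\ge2t-e$ with $t=a/b$.

By the invariance of $\pi$,
\[
\sum_{e\in\mathcal E}\tilde F(e)=\sum_{e=(z,z')\in\mathcal E}\nu(z)\gamma(e)=\sum_{e\in\mathcal E}F(e)+\sigma .
\]
If $F(e)>0$, then $F(e)/\tilde F(e)\le f(z)/f(z')$, because the rate of $e$ in the averaged chain is at most $\gamma(e)$. In stationarity, the increments of $\ln f$ weighted by the fluxes sum to zero over all transitions, restarts included. Hence
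\begin{equation}\label{eq:Dsum}
D\le\sigma+\sum_{z,j:\,F_j(z)>0}F_j(z)\ln\frac{f(z^j)}{f(z)},
\end{equation}
where $z^j$ is $z$ with server $j$ moved to phase $1$. If $M=1$, then $z^j=z$ and $D\le\sigma$.

For general $M$, fix a busy server $j$, and let $\omega$ consist of the list and the phases of the other servers. For $z=(\omega,m_j=m)$, write $\pi(z)=\pi_\omega v_m$ and $f(z)=f_m$. Define
\[
H(j,\omega)=\sum_{l<M}P_l\big(\sqrt{f_l}-\sqrt{f_{l+1}}\big)^2 .
\]
The advance of $j$ from phase $l$ has $F=\pi_\omega P_lf_l$ and $\tilde F=\pi_\omega P_lf_{l+1}$. By \eqref{eq:elem},
\begin{equation}\label{eq:hell}
\sum_{j,\omega}\pi_\omega H(j,\omega)\le D .
\end{equation}

Apply $\ln t^2\le2(t-1)\le2M+(t-1)^2/(2M)$ with $t=\sqrt{f_1/f_m}$, and use $F_j(z)\le\pi_\omega v_mh_mf_m$. The sum in \eqref{eq:Dsum} is then at most
\[
2M\sigma+\frac1{2M}\sum_{j,\omega}\pi_\omega\sum_mv_mh_m\big(\sqrt{f_1}-\sqrt{f_m}\big)^2 .
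\]
By the Cauchy--Schwarz inequality and \eqref{eq:cox}, the inner sum is at most $MH(j,\omega)$. Thus $D\le(2M+1)\sigma+D/2$, which gives $D\le6M\sigma$. \qed

\subsection{Proof of Lemma \ref{lem:burst}}

Mark each occurrence of an assignment $e$ as \emph{regular}, independently, with probability $\min\{1,2\tilde F(e)/F(e)\}$. Let $R_j$ count the regular assignments to $j$ in $(-\tau,0]$, and let $R'_j$ count the others. By \eqref{eq:elem},
\[
\E\sum_jR_j'\le\tau\sum_{e\in\mathcal E}\big(F(e)-2\tilde F(e)\big)^+\le\tau D .
\]

Now run the marked chain backward from time $0$. In state $z'$, the reversed chain undoes $e=(z,z')$ at rate $F(e)/\nu(z')$. It therefore undoes a regular assignment to $j$ at rate at most
\[
\sum_e\frac{2\tilde F(e)}{\nu(z')}=2\sum_e\frac{\pi(z)\gamma(e)}{\pi(z')}\le2\mu_1 .
\]
Here the sums are over the assignments to $j$ that end in $z'$, and the last step is Lemma~\ref{lem:pf}. Each such jump multiplies the running value of $2^{\sum_j\alpha_jR_j}$ by $2^{\alpha_j}\le1+\alpha_j$. Its expectation thus grows at relative rate at most $2\mu_1\sum_j\alpha_j$, and Gronwall's inequality gives the second bound. \qed

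\subsection{Proof of Lemma \ref{lem:phase}}

Use the notation of the proof of Lemma~\ref{lem:D}. For any two phases $m$ and $m'$,
\[
f_m\ge\tfrac12f_{m'}-\big(\sqrt{f_m}-\sqrt{f_{m'}}\big)^2\ge\tfrac12f_{m'}-\frac M{P_{M-1}}H(j,\omega).
\]
Average over $m$ with weights $v_mh_m$ and over $m'$ with weights $v_{m'}$. Both families sum to one by \eqref{eq:cox}, so
\[
\sum_mv_mh_mf_m\ge\frac12\sum_mv_mf_m-\frac M{P_{M-1}}H(j,\omega).
\]
The weight $w_j(x)$ is determined by $(j,\omega)$. Multiply by $\pi_\omega w_j(x)$ and sum over $(j,\omega)$. By \eqref{eq:hell} and Lemma~\ref{lem:D}, the total error is at most $\rho MD/P_{M-1}\le K_0\rho\sigma$. \qed

\section{Proof of the Lemmas for Theorem \ref{thm:exp}}

\subsection{Proof of Lemma \ref{lem:flow}}

The vector $(\lambda_i/(\rho\beta))_{i\in S}$ has entries in $[0,1]$ and sum at most the integer $r$. It is therefore a convex combination of indicator vectors of sets $A\subseteq S$ with $|A|\le r$.

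For each such $A$, \eqref{eq:expander} and the max-flow min-cut theorem give nonnegative edge weights with total $\beta$ at each type in $A$, zero at the other types, and total at most one at each server. In particular, the weight of the edge $(i,j)$ is at most $\I_{\{i\in A\}}$. The corresponding convex combination $\phi$ of these weights satisfies
\[
\phi_{ij}\le\frac{\lambda_i}{\rho\beta},\qquad \sum_j\phi_{ij}=\frac{\lambda_i}\rho,\qquad \sum_i\phi_{ij}\le1 .
\]
Take $y_{ij}=\rho\phi_{ij}/\lambda_i$. \qed

\subsection{Proof of Lemma \ref{lem:global}}\label{app:global}

Write $\delta=e^{-\eps^2n/256}$. Call a server state \emph{nearly full} if at least $(1-\eps/2)n$ servers are busy, and let $\psi_0$ be the $\nu$-probability of these states.

\medskip\noindent\textbf{Step 1: reduction to $\psi_0$.}
In the averaged chain, every server in $N(S_\tau)$ is busy at time $0$ or was released in $(-\tau,0]$. The number of these releases is dominated by a Poisson variable of mean $\bar\mu\tau n\le\eps n/8$. It reaches $3\eps n/8$ with probability at most $e^{\eps n/8}2^{-3\eps n/8}\le\delta$. By \eqref{eq:large},
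\begin{equation}\label{eq:psi0}
\psi\le\psi_0+\delta .
\end{equation}
Both $\psi_0$ and $g(0)$ depend only on $\nu$, so they are limits of time averages of the original system along $(T_l)$. The remaining steps concern the original system.

\medskip\noindent\textbf{Step 2: concentration.}
For a right-continuous step function $Y$ that vanishes on $(-\infty,0)$, define
\[
\hat Y(t)=Y(t)-\int Y(t-v)\,dG(v).
\]
If $Y$ counts points $t_1,t_2,\dots$, then $\hat Y(t)=\sum_{t_l\le t}(1-G(t-t_l))$. Let $A(t)$ count arrivals, let $U(t)$ count service starts, and let $B(t)$ be the number of busy servers. For fixed $t$ and $\alpha>0$,
\begin{equation}\label{eq:mgf}
\E e^{\alpha\hat A(t)}\le e^{\Lambda(e^\alpha-1)},\qquad \E e^{\alpha B(t)-(e^\alpha-1)\hat U(t)}\le1 .
\end{equation}

The first bound is the exponential formula for a Poisson process, since $0\le1-G\le1$ and $G$ has mean one. For the second, sample each service time, with its phases, when the service starts. The $l$th start time $t_l$ is determined by the arrivals, the randomization of the policy and the first $l-1$ samples. Given these, the $l$th job to start is in service at time $t$ with probability $\I_{\{t_l\le t\}}(1-G(t-t_l))$. The sum of the indicators of these events is $B(t)$, and the sum of their conditional probabilities is $\hat U(t)$. The second exponential in \eqref{eq:mgf} is thus the limit of a nonnegative supermartingale in $l$ that starts at one.

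Take $\alpha=\eps/16$ and use $e^\alpha-1\le\alpha+\alpha^2$. Each of the events
\[
\{\hat A(t)>(1-7\eps/8)n\},\qquad \{B(t)\ge(1-\eps/2)n,\ \hat U(t)<(1-5\eps/8)n\}
\]
has probability at most $e^{-\alpha\eps n/8+\alpha^2n}=\delta$. Hence
\begin{equation}\label{eq:conc}
\PP\big(z(t)\text{ is nearly full and }\hat U(t)-\hat A(t)<\eps n/4\big)\le2\delta .
\end{equation}

\medskip\noindent\textbf{Step 3: a pathwise bound.}
Call a time $t$ \emph{crowded} if $\hat U(t)-\hat A(t)\ge\eps n/8$. Let $X(t)$ count the delayed arrivals that occur at times that are not crowded. We claim that
\begin{equation}\label{eq:path}
\frac{\eps n}8\int_0^T\I_{\{t\text{ crowded}\}}\,dt\le X(T).
\end{equation}

Let $Y=U+X-A$. Since $U\le A$, we have $Y\le X$. The function $Y$ jumps down only at crowded times. Also, $\hat Y\ge\eps n/8$ at every crowded time, because $\hat X\ge0$. It follows that $Y\ge0$, since the first jump to a negative value would occur at a crowded time with $\hat Y<0$.

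For $t\le T$, put $Y_*(t)=\min_{t\le s\le T}Y(s)$. This function is nondecreasing and vanishes for $t<0$, so $\hat Y_*\ge0$. Let $t$ be crowded, and let $s$ be the first minimizer of $Y$ in $[t,T]$. Either $s=t$ or $Y$ jumps down at $s$, so $s$ is crowded. Therefore
\[
Y_*(t)=Y(s)\ge\frac{\eps n}8+\int Y(s-v)\,dG(v)\ge\frac{\eps n}8+\int Y_*(t-v)\,dG(v).
\]
Thus $\hat Y_*(t)\ge\eps n/8$ at crowded times. On the other hand,
\[
\int_0^T\hat Y_*(t)\,dt=\int\!\!\int_{T-v}^TY_*(t)\,dt\,dG(v)\le Y(T)\int v\,dG(v)\le X(T).
\]
This proves \eqref{eq:path}.

\medskip\noindent\textbf{Step 4: conclusion.}
A delayed arrival lowers $\hat U-\hat A$ by $1\le\eps n/8$. An arrival counted by $X$ therefore finds either the event in \eqref{eq:conc} or a state that is not nearly full. In a state that is not nearly full, $S(x)$ is small by \eqref{eq:large}, so jobs are delayed at rate $\min\{\lambda(S(x)),\Theta\}$. Hence
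\[
\limsup_{l\to\infty}\frac{\E X(T_l)}{T_l}\le g(0)+2\Lambda\delta .
\]
By \eqref{eq:conc} and \eqref{eq:path},
\[
\psi_0\le2\delta+\frac8{\eps n}\big(g(0)+2\Lambda\delta\big).
\]
Combining this with \eqref{eq:psi0} and $\Lambda\le n$ proves the lemma. \qed

\subsection{Proof of Lemma \ref{lem:lqf}}

Let $Q_i$ be the number of waiting type-$i$ jobs. Under LQF, $(z,Q)$ is a Markov chain with bounded rates. It can return to its initial state from any state: arrivals make all servers busy, restarts empty the queues, and the servers then finish in the required order. So it is irreducible on the states it can reach.

Let $L_j=\max_{i\in N(j)}Q_i$. Since the policy is greedy, $L_j=0$ for every idle server. Consider
\[
V=\sum_i\frac{Q_i(Q_i+1)}2+\sum_{j\text{ busy}}\bar v_{m_j}L_j .
\]
An arrival that is not delayed leaves $V$ unchanged. A delayed type-$i$ arrival increases $V$ by at most $Q_i+1+d\bar v$.

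Now let server $j$ be in phase $m$. An advance changes $V$ by $(\bar v_{m+1}-\bar v_m)L_j$. A completion lowers the first sum by $L_j$. It changes the second sum by at most $(1-\bar v_m)L_j$, because $\bar v_1=1$ and no queue grows. Since $\bar v_m=1/\mu_m+p_m\bar v_{m+1}$, with $\bar v_{M+1}=0$, the contribution of server $j$ to the drift is at most
\[
\big(p_m\mu_m(\bar v_{m+1}-\bar v_m)-h_m\bar v_m\big)L_j=-L_j .
\]

The flow gives $\sum_i\lambda_iQ_i=\sum_j\sum_i\lambda_iy_{ij}Q_i\le\rho\sum_jL_j$. Moreover,
\[
\sum_jL_j=\sum_{l\ge1}\big|N(\{i:Q_i\ge l\})\big|\ge\frac12\sum_iQ_i .
\]
The drift of $V$ is therefore at most
\[
-\frac{1-\rho}2\sum_iQ_i+(1+d\bar v)\,\lambda(S(x)).
\]
This is at most $-1$ outside a finite set, so the chain is positive recurrent by Foster's criterion. Integrating the drift bound over $[0,T]$, using $V\ge0$ and letting $T\to\infty$ gives
\[
\E\sum_iQ_i\le\frac{2(1+d\bar v)}{1-\rho}\,\Lambda\PW
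\]
in steady state. Little's law completes the proof. \qed

\end{document}
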